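\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\octs}{\mathbb O}
\newcommand{\reals}{\mathbb R}
\newcommand{\cent}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}

\begin{document}

\title{The $p$-adic $D_4$-$D_4$ Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two copies of the split group $Spin_8$ over a $p$-adic field form a dual pair in $E_8$. By a theorem of Weissman, the minimal representation pairs a tempered spherical representation of regular parameter with itself and with nothing else. We give a short proof, which reduces both assertions to left and right multiplication on triples of 2 by 2 matrices. The proof applies to every irreducible principal series, and shows that the multiplicity is infinite.
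\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to simplify the proof of the octonionic Jacquet-Langlands correspondence of Weissman \cite{Wei}. Let $G$ be the split $p$-adic group $Spin_8$, and restrict the minimal representation $\Pi$ of $E_8$ to $G \times G$. Let $\pi$ be a tempered spherical representation of $G$ with regular parameter, so that $\pi$ is a full principal series. Theorem 4.17 of \cite{Wei} says that, for an irreducible smooth $\pi'$, the representation $\pi \boxtimes \pi'$ is a quotient of $\Pi$ exactly when $\pi' \isom \pi$. We regard this as the main theorem of \cite{Wei}, since it is what makes the theta lift studied there an analogue of the Jacquet-Langlands correspondence. The global period criteria of that paper are separate results and are not treated here.

We begin as Weissman does. A theorem of Magaard and Savin \cite{M-S} on the Heisenberg parabolic of $E_8$, and a comparison of central characters, replace $\Pi$ by the functions on a certain cone $X$. Weissman then stratifies $X$ by bundles over octonionic flag varieties, tabulates eigenvalues of the Bernstein center on the strata, discards the smaller strata by an estimate, and applies the second adjointness theorem to the open one. We avoid these four steps, and argue as follows:
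\begin{itemize}
\item
One quadratic equation shows that $G$ moves every point of $X$ into a fixed space of triples of 2 by 2 matrices. We do not need to list the orbits.
\item
Invertible matrices are dense, and on them left multiplication is conjugate to right multiplication. So the two actions of the Bernstein center agree on all of $X$ at once, with no eigenvalues to compute. This forces $\pi' \isom \pi$.
\item
An absolutely convergent integral over triangular matrices gives the map $\Pi \rightarrow \pi \boxtimes \pi$, by ordinary Frobenius reciprocity.
\end{itemize}
No result of \cite{Wei} is used, and $\pi$ need not be spherical.

Several of the ideas have precedents. For other exceptional dual pairs, Hecke operators are matched by Savin and Woodbury \cite{S-W}, and Bernstein centers by Gan and Savin \cite{G-S}. Moss and Trias \cite{M-T} match the centers of two general linear groups acting on matrices, using the filtration by rank; Lemma \ref{LR} is a variant of their equal rank case. Our integral is modeled on those of Godement and Jacquet \cite{G-J}, whose use in constructing theta lifts is classical (see \cite{Min}). Recently Wang \cite{Wan} has corrected and extended the results of \cite{Wei} for the smaller dual pair in $E_7$. For the theorem in $E_8$ we know of no proof other than the original one.

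\section*{Background and notation}

Let $k$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field of order $q$. Algebraic groups are identified with their $k$-points, and complex representations are smooth. For a parabolic subgroup $P$ of a reductive group $G$, with Levi factor $L$, we write $\delta_P$ for the modular character, $i_P^G$ for normalized induction, and $r_P$ for its left adjoint, the normalized Jacquet functor. The irreducible representations with cuspidal support $(T,\chi)$ are the constituents of the principal series $i_B^G \chi$. Replacing $\chi$ by a Weyl conjugate does not change these constituents or their multiplicities \cite[Theorem 2.9]{B-Z}.

The Bernstein center $\cent(G)$ acts on every smooth representation of $G$, and commutes with all intertwining maps. We use three standard facts, from Sections 1 and 2.13--2.16 of \cite{Ber}:
\begin{itemize}
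\item[(B1)]
An element $z \in \cent(G)$ acts on an irreducible $\pi$ by a scalar $z(\pi)$, which depends only on the cuspidal support. This identifies $\cent(G)$ with the regular functions on the variety of cuspidal supports, a disjoint union of affine varieties.
\item[(B2)]
Let $z_L \in \cent(L)$ be the pullback of the function $z$. For every smooth representation $\sigma$ of $L$, the action of $z$ on $i_P^G \sigma$ is induced by the action of $z_L$ on $\sigma$.
\item[(B3)]
$\cent(G)$ is also the algebra of conjugation-invariant distributions $z$ such that $z * e_K = e_K * z$ has compact support for every open compact subgroup $K$. Here $e_K$ is the Haar probability measure of $K$, and $z$ acts on $K$-fixed vectors as $z * e_K$.
\end{itemize}
If a function $h$ on $G$ is bi-invariant under some $K$, we put $\langle z, h \rangle = \langle z * e_K, h \rangle$. This does not depend on $K$. Hence it is unchanged when $h$ is composed with an automorphism or anti-automorphism of $G$ that fixes $z$.

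\section{Structure theory}

\subsection{The Heisenberg parabolic}
From now on $G$ is the split group $Spin_8(k)$, with maximal torus $T$ and Borel subgroup $B$. Its roots are the vectors $\pm \eps_a \pm \eps_b$ in $\reals^4$. The highest root and the three outer simple roots are
$$\beta = \eps_1 + \eps_2, \qquad \alpha_1 = \eps_1 - \eps_2, \qquad \alpha_2 = \eps_3 + \eps_4, \qquad \alpha_3 = \eps_3 - \eps_4.$$
The Weyl group contains $-1$. Let $\octs_1, \octs_2, \octs_3$ be the three 8-dimensional orthogonal representations of $G$. Their highest weights $\lambda_i = (\beta + \alpha_i)/2$ are
$$\lambda_1 = (1,0,0,0), \qquad \lambda_2 = \tfrac12 (1,1,1,1), \qquad \lambda_3 = \tfrac12 (1,1,1,-1).$$

Let $P = LH$ be the Heisenberg parabolic, defined by the coroot $\beta^\vee$. Let $V_i \subset \octs_i$ be the plane on which $\beta^\vee(t)$ acts by $t$. It has a basis $v_i, v_i'$ of weights $(\beta + \alpha_i)/2$ and $(\beta - \alpha_i)/2$. The unipotent radical $H$ fixes $V_i$ pointwise, and $L$ is identified with the normal subgroup of
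$$\tilde L = GL(V_1) \times GL(V_2) \times GL(V_3)$$
on which the three determinants agree. We write $\det$ for their common value; then $\delta_P = |\det|^5$. The groups $T$ and $B_L = B \cap L$ consist of the diagonal and the upper triangular triples in $L$.

\subsection{The dual pair}
Let $E$ be the split group of type $E_8$. The dual pair $G \times G \rightarrow E$ comes from the decomposition
$$\Lie{e} = \Lie{g} \oplus \Lie{g} \oplus \bigoplus_{i=1}^3 \octs_i \boxtimes \octs_i.$$
Thus the roots of $E$ are vectors of squared length $2$ in $\reals^4 \oplus \reals^4$. The coroot $\beta^\vee$ of the first factor defines a grading $\Lie{e} = \Lie{e}_{-2} \oplus \cdots \oplus \Lie{e}_2$ and the Heisenberg parabolic $P_E = L_E H_E$. Let $Z$ be the common center of $H$ and $H_E$, and let $e$ span its Lie algebra $\Lie{e}_2$. The group $L \times G$ maps to $L_E$, and
$$\Lie{e}_{-1} = \Lie{g}_{-1} \oplus \bigoplus_{i=1}^3 \Hom(V_i, \octs_i).$$
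An element $(l,g)$ acts on the last three summands by $x \mapsto g x l^{-1}$.

Let $\Omega \subset \Lie{e}_{-1}$ be the $L_E$-orbit containing the root vectors. It is a cone with compact projectivization, so it is closed in $\Lie{e}_{-1} - \{0\}$. Define
$$X = \Omega \cap \bigoplus_i \Hom(V_i, \octs_i), \qquad M = \bigoplus_i \End(V_i), \qquad Y = X \cap M.$$

\subsection{Triples of matrices}
We need two facts about these sets.

\begin{lem}
Every point of $X$ is moved into $Y$ by some element of $G$.
\label{Move}
\end{lem}
\proof
Every $x \in \Omega$ satisfies
\begin{equation}
[x,[x,e]] = 0.
\label{Quad}
\end{equation}
For a root vector with root $\rho$, this holds because $2\rho + (\beta,0)$ has squared length $6$. It follows in general because $L_E$ preserves the line $ke$.

Let $v_i^*$ be the first vector of the basis dual to $v_i, v_i'$. For $a \in \octs_i$ and $b \in \octs_j$, put
$$a \circ b = [v_i^* \otimes a, [v_j^* \otimes b, e]].$$
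This product is $G$-equivariant. It is commutative by the Jacobi identity: the bracket $[v_i^* \otimes a, v_j^* \otimes b] \in \Lie{e}_{-2}$ vanishes, since its weight under the first torus is $-\lambda_i - \lambda_j \neq -\beta$.

Now let $x = (x_1,x_2,x_3) \in X$, and put $A_i = x_i(V_i)$. Under the first torus, the six components of $x$ have weights $-(\beta \pm \alpha_i)/2$. So the part of (\ref{Quad}) of weight $-(\alpha_i + \alpha_j)/2$ says that $x_i(v_i) \circ x_j(v_j) = 0$. Since $X$ is stable under $SL_2^3 \subset L$, we obtain $a \circ a = 0$ for all $a \in A_i$, and $A_i \circ A_j = 0$ for $i \neq j$.

Two root vectors have non-zero bracket exactly when their roots have negative inner product. Hence, for weight vectors $a,b$ of weights $\mu, \mu'$,
$$a \circ b \neq 0 \iff \mu \cdot \mu' < \lambda_i \cdot (\beta - \lambda_j).$$
For $i = j$ this means $\mu' = -\mu$. In that case the product takes values in the root space of $(-\alpha_i,0)$, and is a non-zero invariant bilinear form on $\octs_i$. For $i \neq j$ we always have $\mu \cdot \mu' = \pm \frac12$, and the condition means $\mu \cdot \mu' = -\frac12$. Products of distinct weights cannot cancel, so:
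\begin{itemize}
\item[(a)]
Each $A_i$ is totally isotropic.
\item[(b)]
If $A_i$ contains a vector of weight $\mu$, and $j \neq i$, then $A_j$ lies in the sum of the weight spaces with $\mu \cdot \mu' = \frac12$.
\end{itemize}
Both statements hold for every $G$-translate of $x$. By triality we may assume that $\dim A_1 \geq \dim A_2 \geq \dim A_3$. Recall that $G$ is transitive on the isotropic lines, and on the totally isotropic planes, of $\octs_1$.

If $\dim A_1 = 2$, move $A_1$ to $V_1$. By (b), only weights $\frac12(1,1,*,*)$ occur in $A_2$ and $A_3$. Thus $A_2 \subset V_2$ and $A_3 \subset V_3$, as required.

If $\dim A_1 = 1$, move $A_1$ to $kv_1$. Then $A_2$ and $A_3$ lie in the 4-dimensional spaces with weights $\frac12(1,*,*,*)$. These are the standard representation and its dual for the subgroup $Spin_6 = SL_4$ whose roots are orthogonal to $\lambda_1$. Use this subgroup, which fixes $v_1$, to move $A_2$ into $kv_2$. If $A_3 = 0$ we are done. Otherwise $A_2 = kv_2$, and (b) puts $A_3$ in the space with weights
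$$\tfrac12(1,1,1,-1), \qquad \tfrac12(1,1,-1,1), \qquad \tfrac12(1,-1,1,1).$$
The subgroup $SL_3$ with roots $\eps_a - \eps_b$, $a,b \geq 2$, fixes $v_1$ and $v_2$ and is transitive on the lines of this space. It moves $A_3$ to $kv_3$.
\qed

\begin{lem}
The set $Y$ contains a triple of invertible diagonal matrices.
\label{Point}
\end{lem}
\proof
The roots orthogonal to $(\beta,0)$ and $(0,\beta)$ form a system of type $D_6$. The corresponding subgroup of $L_E$ preserves $M$, which is a joint eigenspace of the two coroots, and acts on it by the 12-dimensional orthogonal representation. This subgroup is transitive on the non-zero isotropic vectors. They include the root vectors, so they all lie in $Y$. The quadratic form is non-degenerate and invariant under $SL_2^3 \times SL_2^3$, so it equals
$$c_1 \det y_1 + c_2 \det y_2 + c_3 \det y_3$$
for some $c_i \in k^\times$. Take diagonal matrices with determinants $1/c_1$, $1/c_2$, $-2/c_3$.
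\qed

\begin{rem}
Condition (b) is the incidence relation of Tits recalled in \cite[Section 4.2]{Wei}. Lemma 4.12 of \cite{Wei} describes $X$ by isotropy and incidence alone. These conditions are necessary but not sufficient: the triple $(1,0,0) \in M$ satisfies them and violates (\ref{Quad}). Our argument does not require an exact description of $X$.
\end{rem}

\section{The local theta correspondence}

Fix a unitary character $\chi$ of $T$. Put $\tau = i_{B_L}^L \chi$ and $I(\chi) = i_B^G \chi = i_P^G \tau$.

\subsection{The minimal representation}
Let $\Pi$ be the minimal representation of $E$. Let $\nu$ be the character by which $L_E$ acts on $e$, so that $\nu(l,g) = \det l$. Fix a non-trivial additive character $\psi$ of $k$, and let $\kappa$ be the Killing form. All that we use about $\Pi$ is Theorem 6.1 of \cite{M-S}, which does not involve the dual pair. It is also stated in \cite[Proposition 5.1]{S-W} and \cite[Theorem 3.1]{K-S}; we have exchanged $P_E$ with its opposite.

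\begin{thm}[Magaard-Savin]
The coinvariants of $\Pi$ fit into an exact sequence of $P_E$-modules
$$0 \rightarrow C_c^\infty(\Omega) \rightarrow \Pi_Z \rightarrow \Pi_{H_E} \rightarrow 0.$$
Elements $n \in H_E/Z = \Lie{e}_1$ and $m \in L_E$ act on $C_c^\infty(\Omega)$ by
$$[nf](x) = \psi(\kappa(n,x)) f(x), \qquad [mf](x) = |\nu(m)|^5 f(m^{-1}x).$$
Moreover $\Pi_{H_E} \isom (\Pi' \otimes |\nu|^3) \oplus |\nu|^5$, where $\Pi'$ is the minimal representation of $E_7$, with the center of $L_E$ acting trivially.
\label{MS}
\end{thm}

Let $J$ be the space $C_c^\infty(X)$, with $L \times G$ acting by
$$[(l,g)f](x) = |\det l|^{5/2} f(g^{-1} x l).$$

\begin{prop}
For every smooth representation $\pi'$ of $G$,
$$\Hom_{G \times G}(\Pi, I(\chi) \boxtimes \pi') \isom \Hom_{L \times G}(J, \tau \boxtimes \pi').$$
\label{Red}
\end{prop}
\proof
By Frobenius reciprocity in the first factor, the left side is $\Hom_{L \times G}(r_P \Pi, \tau \boxtimes \pi')$. The points of $\Omega$ orthogonal to $\Lie{g}_1 = H/Z$ are those of $X$. A function vanishing on $X$ is killed by averaging over a large compact subgroup of $\Lie{g}_1$, so $C_c^\infty(\Omega)_H = C_c^\infty(X)$. Theorem \ref{MS} now gives an exact sequence
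$$0 \rightarrow J \rightarrow r_P \Pi \rightarrow (\Pi' \otimes |\det|^{1/2}) \oplus |\det|^{5/2} \rightarrow 0.$$
The element $c = \beta^\vee(\varpi)$ is central in $L$, and $\det c = \varpi^2$. Hence $D = (c - q^{-1})(c - q^{-5})$ is an intertwining map from $r_P \Pi$ into $J$. It acts on $\tau$ by a non-zero scalar $d$, because $|\chi(c)| = 1$. Therefore $\phi \mapsto d^{-1} \phi \circ D$ is inverse to the restriction of homomorphisms from $r_P \Pi$ to $J$.
\qed

\subsection{The Bernstein center}
Call $z \in \cent(G)$ \emph{principal} if it vanishes at every cuspidal support whose Levi subgroup is not a torus. Let $S$ be the space $C_c^\infty(Y)$, with $L \times L$ acting by
\begin{equation}
[(l,l')\varphi](y) = |\det l / \det l'|^{5/2} \, \varphi(l'^{-1} y l).
\label{Act}
\end{equation}

\begin{lem}
If $z$ is principal, then the actions of $z_L$ on $S$ through the two factors of $L \times L$ are equal.
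\label{LR}
\end{lem}
\proof
First observe two symmetries of $z_L$, both read off from (B1). It is fixed by inversion, because passing to the contragredient replaces a character of $T$ by its inverse, and $-1$ lies in the Weyl group of $G$. It is fixed by conjugation by $\tilde L$, because $\tilde L$ is generated by $L$ and the diagonal triples, and these preserve each principal series of $L$.

Since $Y$ is closed in $M - \{0\}$, the module $S$ is a quotient of $C_c^\infty(M - \{0\})$, with the action (\ref{Act}). It suffices to treat the latter. Send $\varphi$ to the function
$$F(y) = |\det y_1|^{5/2} \varphi(y), \qquad y \in \tilde L.$$
This map is injective, as $\tilde L$ is dense in $M$. It turns (\ref{Act}) into the translation action $F(l'^{-1} y l)$. Fix $y \in \tilde L$. The function $h(l) = F(yl)$ on $L$ is bi-invariant under an open compact subgroup. The two actions of $z_L$ on $F$, evaluated at $y$, are the pairings of $z_L$ with the functions
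$$l \mapsto F(yl) = h(l) \qquad \mbox{and} \qquad l \mapsto F(l^{-1}y) = h(y^{-1} l^{-1} y).$$
They are equal, because $l \mapsto y^{-1} l^{-1} y$ fixes $z_L$.
\qed

\begin{prop}
If $z$ is principal, then the action of $z$ on $J$ through $G$ equals the action of $z_L$ through $L$.
\label{Match}
\end{prop}
\proof
To $f \in J$ attach the $S$-valued function $g \mapsto [(1,g)f]|_Y$ on $G$. The subgroup $H$ of the second factor fixes $Y$ pointwise, and $\delta_P^{1/2} = |\det|^{5/2}$. So this defines an $L \times G$-intertwining map
$$J \rightarrow i_P^G S,$$
where we induce from the second copy of $L$. It is injective by Lemma \ref{Move}. On $i_P^G S$ the two actions agree, by (B2) and Lemma \ref{LR}.
\qed

\subsection{A zeta integral}

\begin{prop}
There is a non-zero intertwining map $J \rightarrow \tau \boxtimes I(\chi^{-1})$.
\label{Zeta}
\end{prop}
\proof
Choose $y$ as in Lemma \ref{Point}. Then $yB_L \subset Y$, and $y$ normalizes $B_L$ and centralizes $T$. Let $db$ be a right Haar measure on $B_L$, and put $\delta = \delta_{B_L}$, so that $d(b_0 b) = \delta(b_0) \, db$. For $f \in J$, define
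$$\ell_y(f) = \int_{B_L} f(yb) \, |\det b|^{5/2} \, \chi(b)^{-1} \delta(b)^{-1/2} \, db.$$
To check convergence, use the coordinates
$$b_i = \begin{pmatrix} a_i & u_i \\ 0 & t/a_i \end{pmatrix}, \qquad |\det b|^{5/2} \delta(b)^{-1/2} \, db = |t| \, d^\times t \prod_{i=1}^3 d^\times a_i \, du_i.$$
On the support of the integrand, all entries of $b$ have valuation at least $-m$, for some $m$. When $t$ has valuation $n$, this leaves $n + 2m + 1$ possible valuations for each $a_i$. So the integral of the absolute value is at most a constant times
$$\sum_{n \geq -2m} (n + 2m + 1)^3 q^{-n} < \infty.$$
If $f$ is the characteristic function of a small open compact neighborhood of $y$, then $\ell_y(f) > 0$.

For $b_0 \in B_L$, the substitutions $b \mapsto b b_0^{-1}$ and $b \mapsto (y^{-1} b_0 y) b$ give
\begin{align*}
\ell_y((b_0,1)f) &= (\chi \delta^{1/2})(b_0) \, \ell_y(f), \\
\ell_y((1,b_0)f) &= (\chi^{-1} \delta^{1/2} \delta_P^{1/2})(b_0) \, \ell_y(f).
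\end{align*}
Also $\ell_y$ is invariant under $1 \times H$, which fixes $Y$ pointwise. Since $B = B_L H$ and $\delta_B = \delta \delta_P$, Frobenius reciprocity for $B_L \times B \subset L \times G$ gives the required map.
\qed

\subsection{The correspondence}
The case $k = \mathbb Q_p$, $\chi$ unramified, of the following statement contains Theorem 4.17 of \cite{Wei}.

\begin{thm}
Let $\chi$ be a unitary character of $T$ such that $\pi = I(\chi)$ is irreducible, and let $\pi'$ be an irreducible smooth representation of $G$. Then $\pi \boxtimes \pi'$ is a quotient of $\Pi$ if and only if $\pi' \isom \pi$.
\label{Main}
\end{thm}
\proof
Since $\chi^{-1}$ is a Weyl conjugate of $\chi$, we have $I(\chi^{-1}) \isom \pi$. Propositions \ref{Red} and \ref{Zeta} give a non-zero map from $\Pi$ to $\pi \boxtimes \pi$, which is surjective by irreducibility.

Suppose that $\pi' \not\isom \pi$. As $\pi$ is the only constituent of $I(\chi)$, the two representations have different cuspidal supports. By (B1) there is a principal $z$ with $z(\pi) = 1$ and $z(\pi') = 0$. Then $z_L$ acts as the identity on $\tau$, by (B2). For any intertwining map $\phi \colon J \rightarrow \tau \boxtimes \pi'$ and any $f \in J$, Proposition \ref{Match} gives
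$$\phi(f) = \phi(z_L f) = \phi(z f) = 0.$$
By Proposition \ref{Red}, $\pi \boxtimes \pi'$ is not a quotient of $\Pi$.
\qed

\begin{rem}
The theorem holds for every irreducible principal series. Unitarity was used only to know that $d \neq 0$ and that $\ell_y$ converges. For general $\chi$, pass to a Weyl conjugate with $|\chi(\gamma^\vee(\varpi))| \geq 1$ for all positive roots $\gamma$. Then $|\chi(c)| \geq 1$, so $d \neq 0$. Up to units, an element of $T$ with integral entries is a product of elements $\gamma^\vee(\varpi)$ with $\gamma \cdot \beta = 1$. Hence $|\chi|^{-1}$ is bounded on the support of the integrand, and the same estimate applies.
\end{rem}

\begin{rem}
The space $\Hom_{G \times G}(\Pi, \pi \boxtimes \pi)$ is infinite-dimensional. Indeed, the proof of Lemma \ref{Point} provides points $y$ with infinitely many values of the ratio $\det y_1 / \det y_2$. This ratio is constant on $yB_L$, so the corresponding functionals $\ell_y$ are linearly independent. One may compare this with the unbounded multiplicities found by Loke at the real place, which are recalled in \cite[Theorem 4.1]{Wei}.
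\end{rem}

\end{document}
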